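\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\module}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Image}{\mathsf{Im}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}
\DeclareMathOperator{\twosilt}{\mathsf{2-silt}}
\DeclareMathOperator{\twopresilt}{\mathsf{2-presilt}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
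\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\ovcalT}{\overline{\calT}}
\newcommand{\ovcalF}{\overline{\calF}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\Wall}{\mathsf{Wall}}
\newcommand{\Chamber}{\mathsf{Chamber}}
\newcommand{\TF}{\mathsf{TF}}

\begin{document}

\title{An elementary proof that all chambers are silting cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over an arbitrary field.
Asai proved that the chambers of $K_0(\proj A)_\R$,
as well as the TF equivalence classes of full dimension,
are the open cones of the basic 2-term silting objects,
and that these cones contain every rational point lying on no wall.
We give a short proof which uses neither t-structures
nor the Koenig--Yang correspondences.
First, for an integral point on no wall,
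an induction inside $\module A$ produces a left approximation of $A$
by the associated torsion class.
Second, we turn this approximation into a 2-term silting object
and deduce the theorem by a connectedness argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a finite-dimensional algebra over a field $K$ with $n$ simple modules.
An element $\theta$ of the real Grothendieck group $K_0(\proj A)_\R \cong \R^n$
is an additive function on $\module A$,
and so defines $\theta$-\textit{semistable} modules in the sense of King \cite{King}.
The elements for which a given nonzero module is semistable form a \textit{wall}.
We denote the union of the walls by $\Wall$.
Following \cite{Bridgeland,BST}, the connected components of
$K_0(\proj A)_\R \setminus \overline{\Wall}$ are called \textit{chambers},
and they form the set $\Chamber(A)$.

Baumann--Kamnitzer--Tingley \cite{BKT} attached two torsion pairs to each $\theta$,
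and Asai \cite{Asai} called two elements \textit{TF equivalent}
when they have the same torsion pairs.
Let $\TF_n(A)$ be the set of TF equivalence classes with nonempty interior.

Silting theory supplies examples of chambers.
For a basic 2-term presilting object $U$ with indecomposable summands
$U_1,\ldots,U_m$, consider the cones
\begin{align*}
C^+(U):=\sum_{i=1}^m \R_{>0}[U_i] \quad \subset \quad
C(U):=\sum_{i=1}^m \R_{\ge 0}[U_i]
\end{align*}
as in \cite{DIJ}, with $C^+(0)=C(0)=\{0\}$,
and let $C^+(U)_\Q$ be the set of rational points of $C^+(U)$.
Br\"{u}stle--Smith--Treffinger \cite{BST} showed that
$C^+(T)$ is a chamber when $T$ is silting.
The purpose of this paper is to give an elementary proof of
the following theorem of Asai \cite[Theorem 3.17]{Asai}, which includes the converse.

\begin{Thm}[Theorem \ref{Thm_main}]\label{Thm_main_intro}
The following equalities hold:
\begin{align*}
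\coprod_{T \in \twosilt A} C^+(T) &= K_0(\proj A)_\R \setminus \overline{\Wall}, &
\coprod_{T \in \twosilt A} C^+(T)_\Q &= K_0(\proj A)_\Q \setminus \Wall.
\end{align*}
Moreover, $T \mapsto C^+(T)$ is a bijection $\twosilt A \to \Chamber(A)$,
and $\Chamber(A)=\TF_n(A)$.
\end{Thm}

The difficulty is to produce a silting object from a rational point $\theta \notin \Wall$.
In \cite{Asai}, one passes to the Happel--Reiten--Smal{\o} tilt \cite{HRS}
at the torsion pair of $\theta$,
and shows that its heart is a length category as in \cite[Lemma 7.1]{Bridgeland}.
The silting object then comes from the Koenig--Yang correspondences \cite{KY}
and their 2-term version \cite{BY}.
Thus the construction takes place in the proof of these correspondences,
which uses homotopy colimits in an unbounded derived category
or Koszul duality for dg algebras; see \cite{KY,Fushimi}.
Theorem \ref{Thm_main_intro} has since been reformulated in terms of hearts \cite{BPPW}
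and applied to compact torsion classes \cite{Asai2},
but we know of no earlier proof that avoids these correspondences.

We replace this whole step by a direct proof of the next statement on modules.

\begin{Thm}[Theorem \ref{Thm_approx}]\label{Thm_approx_intro}
Let $(\calT,\calF)$ be a torsion pair in $\module A$.
Assume that some $\theta \in K_0(\proj A)$ is positive on the nonzero modules in $\calT$
and negative on the nonzero modules in $\calF$.
Then there is a left $\calT$-approximation $A \to X$ with $\Ext_A^1(X,\calT)=0$.
\end{Thm}

The proof considers pairs $(X,x)$ with $x \in X \in \calT$,
and calls such a pair \textit{minimal}
if no pair mapping to it has a smaller value of $\theta$.
An induction on $|\theta|$ shows that the minimal pairs have bounded dimension,
and one of largest dimension is the required approximation.
This argument is the new part of the paper.
The idea of using $\theta$ as a length function is due to \cite{Bridgeland,Asai},
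and our induction imitates a composition series in the tilted heart.
The strategy of bounding minimal covers and taking a largest one resembles
Gabber's construction of projective covers \cite[Proposition 2.14]{Deligne}.

Section \ref{Sec_silt} deduces Theorem \ref{Thm_main_intro}.
The facts on 2-term complexes needed there are known
\cite{AS,AIR,Yurikusa,BST,Asai}.
We include short proofs of them, so that, apart from textbook homological algebra,
the only result we quote is that the summands of a silting object
give a basis of the Grothendieck group \cite{AI}.
In the last subsection, which is not needed for Theorem \ref{Thm_main_intro},
we also recover the following result \cite[3.11]{Asai}.

\begin{Thm}[Theorem \ref{Thm_presilt}]
For every $U \in \twopresilt A$, the cone $C^+(U)$ is a TF equivalence class.
\end{Thm}

\subsection{Notation}

The field $K$ is arbitrary, and $\dim$ means $K$-dimension.
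We write $\module A$ for the category of finite-dimensional right $A$-modules,
$\proj A$ for its subcategory of projective modules,
and $P_1,\ldots,P_n$ for the indecomposable projective modules up to isomorphism.
An element $\theta=\sum_i a_i[P_i]$ of $K_0(\proj A)_\R$ takes the value
$\theta(M):=\sum_i a_i \dim \Hom_A(P_i,M)$ on a module $M$.
It lies in $K_0(\proj A)$ (resp.~$K_0(\proj A)_\Q$)
if all $a_i$ are integers (resp.~rational numbers).

Subcategories are full and closed under isomorphisms.
We denote by $\add X$ the category of direct summands of finite direct sums of copies of $X$,
and, for a module $X$, by $\Fac X$ the category of quotients of such sums.
The symbol $\Hom$ without subscript refers to the homotopy category of complexes of modules.
This category contains the Krull--Schmidt category $\Kb(\proj A)$
of bounded complexes over $\proj A$.

\section{Numerical torsion pairs and approximations}

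\subsection{Walls and TF equivalence}

A pair $(\calT,\calF)$ of subcategories of $\module A$ is a \textit{torsion pair}
if $\Hom_A(\calT,\calF)=0$ and each module $M$ has a submodule $tM \in \calT$
with $fM:=M/tM \in \calF$.
Then each of the two classes is the Hom-orthogonal of the other.
In particular, both are closed under extensions,
$\calT$ is closed under quotients, and $\calF$ is closed under submodules.
It also follows that torsion pairs satisfy
\begin{align}\label{eq_compare}
\calT \subset \calT' \text{ and } \calF \subset \calF'
\quad \Longrightarrow \quad (\calT,\calF)=(\calT',\calF').
\end{align}

\begin{Def}\cite{King,BKT,Asai}
For $\theta \in K_0(\proj A)_\R$, we put
\begin{align*}
\ovcalT_\theta &:= \{M \mid \text{$\theta(N) \ge 0$ for all quotients $N$ of $M$}\}, \\
\calT_\theta &:= \{M \mid \text{$\theta(N) > 0$ for all nonzero quotients $N$ of $M$}\}, \\
\ovcalF_\theta &:= \{M \mid \text{$\theta(L) \le 0$ for all submodules $L$ of $M$}\}, \\
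\calF_\theta &:= \{M \mid \text{$\theta(L) < 0$ for all nonzero submodules $L$ of $M$}\}.
\end{align*}
The modules in $\calW_\theta:=\ovcalT_\theta \cap \ovcalF_\theta$ are called
$\theta$-\textit{semistable}, so that $\Wall=\{\theta \mid \calW_\theta \ne \{0\}\}$.
Two elements $\theta,\eta$ are \textit{TF equivalent} if
$\ovcalT_\theta=\ovcalT_\eta$ and $\ovcalF_\theta=\ovcalF_\eta$.
\end{Def}

We need three basic properties,
taken from \cite[Proposition 3.1]{BKT} and \cite[Section 2]{Asai}.

\begin{Lem}\label{Lem_num}
Let $\theta \in K_0(\proj A)_\R$.
\begin{itemize}
\item[(1)]
Both $(\calT_\theta,\ovcalF_\theta)$ and $(\ovcalT_\theta,\calF_\theta)$ are torsion pairs.
\item[(2)]
If $\theta \notin \Wall$, then these two torsion pairs are equal.
\item[(3)]
The TF equivalence class of $\theta$ is convex.
\end{itemize}
\end{Lem}

\begin{proof}
(1)
The Hom-vanishing follows by evaluating $\theta$ on images.
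Given $M$, consider the submodules $L$ for which $\theta(L)$ is as large as possible.
A minimal such $L$ satisfies $L \in \calT_\theta$ and $M/L \in \ovcalF_\theta$,
while a maximal one satisfies $L \in \ovcalT_\theta$ and $M/L \in \calF_\theta$.

(2)
A quotient of $M \in \ovcalT_\theta$ lying in $\ovcalF_\theta$
belongs to $\calW_\theta=\{0\}$. Hence $M \in \calT_\theta$ by (1).

(3)
If $\eta$ lies on the segment from $\theta$ to a TF equivalent element,
then each of the four classes of $\theta$ is contained in the corresponding class of $\eta$.
Now apply \eqref{eq_compare}.
\end{proof}

\subsection{Separated torsion pairs admit approximations}

Throughout this subsection, we fix a torsion pair $(\calT,\calF)$ in $\module A$
and an element $\theta \in K_0(\proj A)$ such that
\begin{align}\label{eq_separate}
\theta(M)>0 \quad (0 \ne M \in \calT), \qquad
\theta(M)<0 \quad (0 \ne M \in \calF).
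\end{align}
Note that $\theta$ takes integer values. Our goal is the following result.

\begin{Thm}\label{Thm_approx}
There exist $X \in \calT$ and $x \in X$ such that, for every $M \in \calT$,
\begin{itemize}
\item[(a)]
the map $\Hom_A(X,M) \to M$, $\varphi \mapsto \varphi(x)$ is surjective;
\item[(b)]
$\Ext_A^1(X,M)=0$.
\end{itemize}
\end{Thm}

Condition (a) says precisely that $A \to X$, $a \mapsto xa$ is a left $\calT$-approximation.
We look for $(X,x)$ among the following objects.

\begin{Def}
A \textit{pointed module} is a pair $(X,x)$ with $X \in \calT$ and $x \in X$.
A \textit{morphism} $(Y,y) \to (X,x)$ is a homomorphism $Y \to X$ sending $y$ to $x$.
We call $(X,x)$ \textit{minimal} if $\theta(Y) \ge \theta(X)$
whenever there is a morphism $(Y,y) \to (X,x)$.
\end{Def}

\begin{Lem}\label{Lem_minimal}
The following statements hold.
\begin{itemize}
\item[(1)]
Every pointed module receives a morphism from a minimal one.
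\item[(2)]
Every morphism to a minimal pointed module is surjective.
\end{itemize}
\end{Lem}

\begin{proof}
(1)
Among the pointed modules mapping to the given one,
choose one on which the nonnegative integer $\theta$ is least.

(2)
Let $p \colon (Y,y) \to (X,x)$ with $(X,x)$ minimal.
Since $x \in \Image p \in \calT$, we have $\theta(\Image p) \ge \theta(X)$,
that is, $\theta(\Coker p) \le 0$.
As $\Coker p \in \calT$, this forces $\Coker p=0$.
\end{proof}

The next proposition is the crucial step.

\begin{Prop}\label{Prop_bounded}
The dimensions of the minimal pointed modules are bounded.
\end{Prop}

\begin{proof}
For a module $N$, define $h(N),e(N) \in \Z_{\ge 0} \cup \{\infty\}$ by
\begin{align*}
h(N):=\sup \dim \Hom_A(X,N), \qquad e(N):=\sup \dim \Ext_A^1(X,N),
\end{align*}
where $(X,x)$ runs over all minimal pointed modules.
Let $g \colon M \to M'$ be a homomorphism with kernel $L$ and cokernel $Q$.
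The long exact sequences associated with
$0 \to L \to M \to \Image g \to 0$ and $0 \to \Image g \to M' \to Q \to 0$ give
\begin{align}
h(M') &\le h(M)+e(L)+h(Q), \label{eq_h}\\
e(M) &\le e(M')+e(L)+h(Q). \label{eq_e}
\end{align}
We claim that $h(N)<\infty$ for $N \in \calT$ and $e(N)<\infty$ for $N \in \calF$.
We prove both assertions together by induction on $|\theta(N)|$, the case $N=0$ being trivial.

Let $0 \ne N \in \calT$. We may assume $h(N)>\dim N$.
Then there are a minimal $(X,x)$ and a nonzero $\varphi \colon X \to N$ with $\varphi(x)=0$.
Put $M:=X/t(\Ker \varphi) \in \calT$.
The induced map $g \colon M \to N$ has kernel $L=f(\Ker \varphi) \in \calF$
and cokernel $Q \in \calT$, so
\begin{align*}
\theta(N)=\theta(M)+|\theta(L)|+\theta(Q).
\end{align*}
Here $M \ne 0$ because $\varphi \ne 0$.
Also $L \ne 0$: otherwise $x \in \Ker \varphi \in \calT$,
and Lemma \ref{Lem_minimal} (2) would give $\Ker \varphi=X$.
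Thus at least two of the three nonnegative summands are positive,
so all three are smaller than $\theta(N)$.
The induction hypothesis and \eqref{eq_h} give $h(N)<\infty$.

Let $0 \ne N \in \calF$. We may assume $e(N)>0$.
Then there are a minimal $(X,x)$ and a nonsplit exact sequence $0 \to N \to E \to X \to 0$.
The composite $g \colon N \to E \to fE$ has kernel $L \in \calF$.
Its cokernel $Q$ is a quotient of $X$, and hence lies in $\calT$. Therefore
\begin{align*}
|\theta(N)|=|\theta(fE)|+|\theta(L)|+\theta(Q).
\end{align*}
Since $x$ lifts to $E$ and $\theta(E)<\theta(X)$,
minimality implies $E \notin \calT$, that is, $fE \ne 0$.
Since the sequence does not split, $g$ is not an isomorphism, so $L \ne 0$ or $Q \ne 0$.
Again all three summands are smaller than $|\theta(N)|$,
and the induction hypothesis and \eqref{eq_e} give $e(N)<\infty$.
This proves the claim.

Finally, let $I:=\Hom_K(A,K)$, regarded as a right $A$-module.
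A homomorphism from a module in $\calT$ to $I$ has its image in $tI$.
Thus every minimal $(X,x)$ satisfies
\[
\dim X=\dim \Hom_A(X,I)=\dim \Hom_A(X,tI) \le h(tI)<\infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_approx}]
By Proposition \ref{Prop_bounded}, we can choose a minimal $(X,x)$ of largest dimension.

(a)
Let $m \in M \in \calT$.
By Lemma \ref{Lem_minimal} (1), there is a morphism
$(p,q) \colon (Y,y) \to (X \oplus M,(x,m))$ with $(Y,y)$ minimal.
The map $p$ is surjective by Lemma \ref{Lem_minimal} (2),
and hence bijective because $\dim Y \le \dim X$.
Then $qp^{-1}$ sends $x$ to $m$.

(b)
Let $0 \to M \to E \xrightarrow{p} X \to 0$ be exact with $M \in \calT$.
Then $E \in \calT$, so by (a) some $s \colon X \to E$ sends $x$ to a preimage of $x$.
The endomorphism $ps$ fixes $x$, so it is surjective by Lemma \ref{Lem_minimal} (2),
and hence invertible. Thus the sequence splits.
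\end{proof}

\section{The wall-chamber structures and 2-term silting objects}\label{Sec_silt}

\subsection{Preparations on 2-term complexes}

An object $U \in \Kb(\proj A)$ is \textit{2-term} if it is isomorphic to a complex
$U^{-1} \xrightarrow{u} U^0$ in degrees $-1$ and $0$.
Such an object is \textit{presilting} if $\Hom(U,U[1])=0$,
and \textit{silting} if it moreover generates $\Kb(\proj A)$ as a thick subcategory.
The isomorphism classes of basic 2-term presilting (resp.~silting) objects
form the set $\twopresilt A$ (resp.~$\twosilt A$).
We quote the following fact.

\begin{Prop}\label{Prop_basis}\cite[Theorem 2.27]{AI}
For $T \in \twosilt A$, the classes of the indecomposable direct summands of $T$
form a $\Z$-basis of $K_0(\proj A)$.
\end{Prop}

Let $U$ be 2-term and $M \in \module A$.
The map $\Hom_A(u,M)$ has kernel $\Hom(U,M)=\Hom_A(H^0(U),M)$
and cokernel $\Hom(U,M[1])$. Hence the class $[U]=[U^0]-[U^{-1}]$ satisfies
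\begin{align}\label{eq_Euler}
[U](M)=\dim \Hom(U,M)-\dim \Hom(U,M[1]).
\end{align}
We put $\calT_U:=\Fac H^0(U)$ and
\begin{align*}
\ovcalT_U:=\{M \mid \Hom(U,M[1])=0\}, \qquad
\ovcalF_U:=\{M \mid \Hom(U,M)=0\}.
\end{align*}
By the snake lemma, $\ovcalT_U$ is closed under quotients and extensions.
Clearly, $\ovcalF_U$ is closed under submodules.
For any complex $Z$ of modules, the triangle $U^{-1} \to U^0 \to U \to U^{-1}[1]$
gives an exact sequence
\begin{align*}
0 \to \Coker \Hom_A(u,H^{-1}(Z)) \to \Hom(U,Z) \to \Ker \Hom_A(u,H^0(Z)) \to 0.
\end{align*}
Therefore
\begin{align}\label{eq_vanish}
\Hom(U,Z)=0 \quad \Longleftrightarrow \quad
H^{-1}(Z) \in \ovcalT_U \text{ and } H^0(Z) \in \ovcalF_U.
\end{align}
In particular, a 2-term object $V$ satisfies $\Hom(U,V[1])=0$
if and only if $H^0(V) \in \ovcalT_U$.
Thus $U$ is presilting if and only if $\calT_U \subset \ovcalT_U$.

The classes $\ovcalT_U$ and $\ovcalF_U$ detect direct summands;
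compare \cite[Lemma 3.13]{Asai}.

\begin{Lem}\label{Lem_summand}
Let $U,V \in \twopresilt A$.
If $\ovcalT_U \subset \ovcalT_V$ and $\ovcalF_U \subset \ovcalF_V$, then $V \in \add U$.
\end{Lem}

\begin{proof}
Take a triangle $U' \xrightarrow{p} V \to Z \to U'[1]$
in which $p$ is a right $\add U$-approximation.
Since $\Hom(U,p)$ is surjective and $\Hom(U,U'[1])=0$, we have $\Hom(U,Z)=0$.
By \eqref{eq_vanish} and the assumption, $\Hom(V,Z)=0$.
Hence $p$ is a split epimorphism.
\end{proof}

\subsection{Cones of silting objects}

We first compute the torsion pairs on a cone.
This result is due to Yurikusa \cite[Proposition 3.3]{Yurikusa}; see also \cite{BST}.

\begin{Lem}\label{Lem_cone}
If $U \in \twopresilt A$ and $\theta \in C^+(U)$, then
$\calT_\theta=\calT_U$, $\ovcalF_\theta=\ovcalF_U$ and $\ovcalT_\theta=\ovcalT_U$.
\end{Lem}

\begin{proof}
For a module $M$, let $L \in \calT_U$ be the sum of the images of all maps $H^0(U) \to M$.
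The map $\Hom(U,M) \to \Hom(U,M/L)$ is zero by construction,
and it is surjective because $L \in \ovcalT_U$.
Hence $M/L \in \ovcalF_U$, and $(\calT_U,\ovcalF_U)$ is a torsion pair.

Applying \eqref{eq_Euler} to the summands of $U$, we see that
$\theta \ge 0$ on $\ovcalT_U$ and $\theta \le 0$ on $\ovcalF_U$,
with equality in either case only on $\ovcalT_U \cap \ovcalF_U$.
This gives $\ovcalT_U \subset \ovcalT_\theta$, $\ovcalF_U \subset \ovcalF_\theta$
and $\calT_U \subset \calT_\theta$.
The last two inclusions are equalities by \eqref{eq_compare}.
If $M \in \ovcalT_\theta$, then $M/L \in \ovcalF_U$ has $\theta(M/L) \ge 0$,
so $M/L \in \ovcalT_U$. Since also $L \in \ovcalT_U$, we get $M \in \ovcalT_U$.
\end{proof}

For a silting object, this leads to the following geometric properties.

\begin{Prop}\label{Prop_silt_cone}
Let $T \in \twosilt A$.
\begin{itemize}
\item[(1)]
The cone $C^+(T)$ is open and disjoint from $\Wall$.
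\item[(2)]
A connected subset of $K_0(\proj A)_\R \setminus \Wall$ which meets $C^+(T)$
is contained in $C^+(T)$.
\item[(3)]
The cone $C^+(T)$ is a TF equivalence class, and it determines $T$.
\end{itemize}
\end{Prop}

\begin{proof}
(1)
Openness follows from Proposition \ref{Prop_basis}.
Let $\theta \in C^+(T)$ and $M \in \calW_\theta$.
By Lemma \ref{Lem_cone}, $\Hom(T,M[i])=0$ for $i=0,1$, and hence for all $i \in \Z$.
Since $T$ generates $\Kb(\proj A)$, we obtain $M \cong \Hom(A,M)=0$.

(2)
It is enough to show that every boundary point $\eta$ of $C^+(T)$ lies in $\Wall$.
We have $\eta \in C^+(U)$ for a proper direct summand $U$ of $T$, and
\begin{align*}
\calT_U \subset \calT_T \subset \ovcalT_T \subset \ovcalT_U.
\end{align*}
If $\eta \notin \Wall$, then Lemmas \ref{Lem_num} (2) and \ref{Lem_cone}
show that these four classes are equal.
Then also $\ovcalF_U=\ovcalF_T$,
and Lemma \ref{Lem_summand} gives $T \in \add U$, a contradiction.

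(3)
By Lemma \ref{Lem_cone}, $C^+(T)$ lies in a single TF equivalence class.
This class is convex, and it avoids $\Wall$ by (1),
since $\calW_\theta$ depends only on the class of $\theta$.
So it equals $C^+(T)$ by (2).
It determines $\ovcalT_T$ and $\ovcalF_T$, and hence $T$ by Lemma \ref{Lem_summand}.
\end{proof}

\subsection{Every chamber is a silting cone}

We now come to the main theorem.

\begin{Thm}\label{Thm_main}
The following equalities hold:
\begin{align*}
\coprod_{T \in \twosilt A} C^+(T) &= K_0(\proj A)_\R \setminus \overline{\Wall}, &
\coprod_{T \in \twosilt A} C^+(T)_\Q &= K_0(\proj A)_\Q \setminus \Wall.
\end{align*}
Moreover, $T \mapsto C^+(T)$ is a bijection $\twosilt A \to \Chamber(A)$,
and $\Chamber(A)=\TF_n(A)$.
\end{Thm}

To prove it, we convert the approximation of Theorem \ref{Thm_approx} into a silting object.
This conversion is standard \cite{AS,AIR}, and we carry it out directly.

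\begin{Prop}\label{Prop_rational}
Every $\theta \in K_0(\proj A)_\Q \setminus \Wall$ lies in $C^+(T)$
for some $T \in \twosilt A$.
\end{Prop}

\begin{proof}
After multiplying by a positive integer, we may assume $\theta \in K_0(\proj A)$.
By Lemma \ref{Lem_num}, $(\calT,\calF):=(\calT_\theta,\calF_\theta)$ is a torsion pair,
and it satisfies \eqref{eq_separate}.
Take $(X,x)$ as in Theorem \ref{Thm_approx}. Then $\Fac X=\calT$ by (a).
Let $U=(U^{-1} \xrightarrow{u} U^0)$ be a minimal projective presentation of $X$.

We first show $\calT \subset \ovcalT_U$.
Let $M \in \calT$ and $g \colon U^{-1} \to M$.
Then $g$ induces a map from $\Image u$ to $M':=M/g(\Ker u) \in \calT$.
This map extends to $U^0$ because $\Ext_A^1(X,M')=0$,
and the extension lifts to $k \colon U^0 \to M$.
Thus $g-ku$ has its image in $g(\Ker u)$.
As $U^{-1}$ is projective, $g-ku=gr$
for an endomorphism $r$ of $U^{-1}$ with image in $\Ker u$.
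Since $\Ker u$ lies in the radical of $U^{-1}$, the map $1-r$ is invertible.
From $g(1-r)=ku=ku(1-r)$ we obtain $g=ku$. Hence $M \in \ovcalT_U$.

Next, regard $x \in H^0(U)$ as a morphism $A \to U$, and form the triangle
\begin{align*}
A \xrightarrow{x} U \to V \to A[1].
\end{align*}
Then $V=(A \oplus U^{-1} \to U^0)$ is 2-term, with $H^0(V)=X/xA$.
For $M \in \calT$, the first map in the exact sequence
\begin{align*}
\Hom(U,M) \to \Hom(A,M) \to \Hom(V,M[1]) \to \Hom(U,M[1])=0
\end{align*}
is surjective by (a), so $M \in \ovcalT_V$.
Therefore $\calT_{U \oplus V}=\calT \subset \ovcalT_{U \oplus V}$,
and $U \oplus V$ is presilting.
It is silting, because the triangle puts $A$ in the thick subcategory it generates.

Let $T \in \twosilt A$ satisfy $\add T=\add(U \oplus V)$, and let $\eta \in C^+(T)$.
Then $\calT_\eta=\calT_T=\calT_\theta$ by Lemma \ref{Lem_cone}.
Neither $\eta$ nor $\theta$ lies in $\Wall$,
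so they are TF equivalent by Lemma \ref{Lem_num}.
Proposition \ref{Prop_silt_cone} (3) gives $\theta \in C^+(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
By Proposition \ref{Prop_silt_cone}, the cones $C^+(T)$ are pairwise disjoint,
open and disjoint from $\Wall$. In particular, they avoid $\overline{\Wall}$.
The second equality now follows from Proposition \ref{Prop_rational}.

Let $\theta \notin \overline{\Wall}$, and take an open ball around $\theta$ avoiding $\Wall$.
It contains a rational point, so it meets some $C^+(T)$,
and it is contained in $C^+(T)$ by Proposition \ref{Prop_silt_cone} (2).
This proves the first equality.
The cones $C^+(T)$ are nonempty, open, connected and pairwise disjoint,
so they are the connected components of their union.
This gives the bijection $\twosilt A \to \Chamber(A)$.

Each $C^+(T)$ belongs to $\TF_n(A)$ by Proposition \ref{Prop_silt_cone}.
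Conversely, let $E \in \TF_n(A)$, and take a rational point $\theta \in E$.
A nonzero module $M \in \calW_\theta$ would be semistable for all elements of $E$,
so $E$ would lie in the hyperplane $\{\eta \mid \eta(M)=0\}$, which is impossible.
Hence $\theta \notin \Wall$, and $E=C^+(T)$ for some $T$
by Propositions \ref{Prop_rational} and \ref{Prop_silt_cone} (3).
\end{proof}

\subsection{Cones of presilting objects}

We finish by treating the cones of smaller dimension.
The proof uses the Bongartz completion \cite[Proposition 2.16]{Aihara}
and a perturbation similar to the one in \cite[Section 3]{Asai2}.

\begin{Thm}\label{Thm_presilt}
For every $U \in \twopresilt A$, the cone $C^+(U)$ is a TF equivalence class.
More precisely,
$C^+(U)=\{\theta \mid \ovcalT_\theta=\ovcalT_U,\ \ovcalF_\theta=\ovcalF_U\}$.
\end{Thm}

\begin{proof}
One inclusion is Lemma \ref{Lem_cone}.
For the other, assume $\ovcalT_\theta=\ovcalT_U$ and $\ovcalF_\theta=\ovcalF_U$.

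Take a triangle $A \to V \to U' \to A[1]$
whose last map is a right $\add U$-approximation.
Then $V$ is 2-term, and the long exact sequences give
$\Hom(U,V[1])=0$ and $\ovcalT_U \subset \ovcalT_V$.
Hence $\ovcalT_{U \oplus V}=\ovcalT_U$ contains $H^0(U \oplus V)$,
so $U \oplus V$ is presilting, and the triangle shows that it is silting.
Let $T \in \twosilt A$ satisfy $\add T=\add(U \oplus V)$.

Both torsion pairs of $[T] \in C^+(T)$ are equal to $(\ovcalT_\theta,\calF_\theta)$.
Thus, for $\varepsilon>0$, the element $\theta+\varepsilon[T]$
is positive on the nonzero modules in $\ovcalT_\theta$
and negative on those in $\calF_\theta$.
By \eqref{eq_compare}, it is TF equivalent to $[T]$, so it lies in $C^+(T)$.
Letting $\varepsilon \to 0$, we get $\theta \in C(T)$,
that is, $\theta \in C^+(U'')$ for some direct summand $U''$ of $T$.
Lemmas \ref{Lem_cone} and \ref{Lem_summand} yield $U'' \cong U$.
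\end{proof}

\end{document}
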